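\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{Maximum likelihood estimation in log-linear models\\ with fixed margins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fienberg and Rinaldo proved that, under a conditional Poisson scheme satisfying an integrality assumption, the maximum likelihood estimator (MLE) of a log-linear model exists exactly when the sufficient statistic is interior to the marginal cone. The assumption can fail as soon as three margins are fixed. We give existence conditions that do not require it. Consider a $k$-way table with $I$ cells, any collection of fixed margins, of rank $m$, and any log-linear model containing them. The MLE exists whenever some real table with the observed sufficient statistic has all entries at least $c_km/I$. The order $m/I$ is optimal. For hierarchical models the cone condition itself is exact with three variables and can fail with four. In large random tables with comparable cell probabilities it is exact with probability tending to one, and the MLE comes into existence with the observation that fills the last zero margin.
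\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62H17; secondary 05B15, 90C10.

\noindent\emph{Key words.} Conditional likelihood, integer hull, log-linear models, marginal cone, sparse contingency tables.

\section{Introduction}

Margins of a contingency table are often held fixed, either by the design of the study or in order to eliminate nuisance parameters. The second reason is most compelling for large and sparse tables, where the nuisance parameters can be nearly as numerous as the observations. These are also the tables for which the maximum likelihood estimator, or MLE, is most likely not to exist. This article concerns conditions for its existence when an arbitrary collection of margins is fixed.

For Poisson and product multinomial sampling the answer is classical. By \citet{Hab74}, in the geometric form due to \citet{EFRS06}, the MLE exists if and only if the sufficient statistic lies in the relative interior of the marginal cone. This can be checked by linear programming, and \citet{WRM19} give approximations for tables with many variables. \citet[Theorem~3]{FR12} extended the cone condition to conditional Poisson schemes that satisfy an \emph{integrality assumption}: every nonnegative real table obeying the sampling constraints must be an average of nonnegative integer tables obeying them.

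The assumption is restrictive. For it to hold at all values of the fixed margins, the constraint matrix must be unimodular. The unimodular cases were classified by \citet{BO17}, and they exclude even the one-way margins of a $2\times2\times2$ table and the two-way margins of a $3\times3\times3$ table. Without integrality, the known characterization refers to the convex hull of all integer tables with the given margins; see \citet[Theorem~2.5]{Hab74} and \citet{TKT18}. The latter authors identify this hull for totally unimodular constraints. In general it is very complicated, since every bounded integer program can be encoded in the margins of a three-way table \citep{DO06}. The gap between real and integer tables has been studied by \citet{Cox03}, \citet{HS07} and \citet{TY08}, among others.

Two questions therefore remain. How far can the cone condition be from the truth without integrality? And does the difference matter for the sparse tables produced by sampling? Our results are as follows.

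\begin{itemize}
\item For any fixed margins and any log-linear model containing them, the cone condition can fail only in a layer of width $O(m/I)$ along the boundary of the cone (Theorem~\ref{thm:main}). Here $m$ is the rank of the constraints and $I$ is the number of cells. The implied constant depends only on the number of variables, and the order is optimal (Theorem~\ref{thm:sharp}). The reason is that the integrality assumption itself holds outside such a layer (Theorem~\ref{thm:hull}).

\item The cone condition is exact for a class of schemes strictly larger than that of Fienberg and Rinaldo. The class includes all choices of fixed margins in decomposable models and in hierarchical models on three variables (Theorem~\ref{thm:exact}). With four variables the condition is false (Example~\ref{ex:four}).

\item Suppose that the numbers of levels grow, at arbitrary rates, and that the cell probabilities have bounded ratios. Then, with probability tending to one, the cone condition for a hierarchical model is exact at every sample size, and it is equivalent to positivity of the margins (Theorem~\ref{thm:random}).
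\end{itemize}

Proofs are given in the appendices.

\subsection*{Notation}

The set of cells is $\cI=\prod_{v=1}^k\cI_v$, with $q_v=|\cI_v|$ and $I=|\cI|$. A \emph{table} is an element of $\R^{\cI}$. We write $(x,y)$ for the inner product, $e_i$ for the indicator of a cell, $\one_B$ for the indicator of a set and $x(B)=\sum_{i\in B}x(i)$. Inequalities and absolute values are taken entry by entry. For $D\subseteq[k]=\{1,\dots,k\}$, let $\cI_D=\prod_{v\in D}\cI_v$ and $I_D=|\cI_D|$. The projection of a cell $i$ on $\cI_D$ is $i_D$, and the $D$-margin of a table $x$ is $x_D$.

A \emph{complex} $\Gamma$ is a nonempty family of subsets of $[k]$ closed under taking subsets. Its maximal members are its \emph{generators}. The hierarchical subspace $\cM_\Gamma$ is spanned by the functions of $i_D$, $D\in\Gamma$. Thus
\begin{equation}\label{eq:dim}
\max_{D\in\Gamma}I_D\le\dim\cM_\Gamma\le2^k\max_{D\in\Gamma}I_D .
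\end{equation}
We write $x\equiv_\Gamma y$ if $x_D=y_D$ for all $D\in\Gamma$, that is, if $x-y\in\cM_\Gamma^\perp$.

\section{Log-linear models and conditional sampling schemes}

A log-linear model is a subspace $\cM\subseteq\R^{\cI}$, and a conditional Poisson scheme is specified by a subspace $\cN\subseteq\cM$, of dimension $m$. The counts are independent Poisson variables with means $e^{\mu(i)}$, $\mu\in\cM$, conditioned on their projection on $\cN$. Fixing the margins in a complex $\Gamma$ corresponds to $\cN=\cM_\Gamma$. For an observed table $n$, put
\[
P=\{x\ge0: x-n\in\cN^\perp\},\qquad S=P\cap\Z^{\cI}.
\]
Up to a constant, the log-likelihood is
\begin{equation}\label{eq:lik}
\ell(\mu)=-\log\sum_{x\in S}\frac{\exp\{(\mu,x-n)\}}{\prod_i x(i)!},\qquad \mu\in\cM .
\end{equation}
It is invariant under translation by $\cN$, so uniqueness of the MLE is always understood modulo $\cN$.

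Let $A$ be a matrix with column span $\cM$. The sufficient statistic is $t=A^\top n$, and the marginal cone is $C_A=\{A^\top x:x\ge0\}$. In this notation, the assumptions of \citet{FR12} are the following.
\begin{itemize}
\item[(A1)] The set $S-n$ spans $\cN^\perp$, and no cell is zero throughout $S$.
\item[(A2)] $P=\conv S$.
\end{itemize}
Their Theorem~3 states that, under (A1) and (A2), the MLE exists and is unique if and only if $t\in\ri(C_A)$.

Call $\mu\in\cM$ a \emph{direction of recession} if $(\mu,x-n)\le0$ for all $x\in S$. We use the following form of Haberman's criterion.

\begin{lemma}\label{lem:rec}
The MLE exists and is unique if and only if every direction of recession lies in $\cN$. Under \textup{(A1)}, if there is a direction of recession outside $\cN$, then $\ell$ has no maximizer, and this is the case whenever $t\notin\ri(C_A)$.
\end{lemma}

So under (A1) the cone condition is necessary. Only its sufficiency is in question.

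\section{Existence of the MLE}

\subsection{Arbitrary fixed margins}

\begin{definition}
The \emph{depth} of $t$ is $\delta(t)=\sup\{\min_i x(i): x\in\R^{\cI},\ A^\top x=t\}$.
\end{definition}

The depth is the value of a linear program, and $t\in\ri(C_A)$ if and only if $\delta(t)>0$. When $\cM$ contains the constants, the supremum is attained. The smallest fitted value of the ordinary Poisson fit is a lower bound for $\delta(t)$.

\begin{theorem}\label{thm:main}
For every $k$ there is a constant $c_k>0$ with the following property. Let $\Gamma$ be any complex on $k$ variables with any numbers of levels, let $\cN=\cM_\Gamma$, and let $\cM\supseteq\cN$ be any linear subspace. If
\[
\delta(t)\ge c_k\,\frac mI,
\]
then \textup{(A1)} holds, and the MLE exists and is unique.
\end{theorem}

The model need not be hierarchical, and its dimension does not enter the threshold. For example, if the two-way margins of a $q\times q\times q$ table are fixed, fitted values of order $1/q$ suffice. If the one-way margins are fixed, order $1/q^2$ suffices. In both cases almost all cells may be empty.

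Theorem~\ref{thm:main} follows from a substitute for (A2) that holds for all margins.

\begin{theorem}\label{thm:hull}
Let $\Gamma$ be a complex on $k$ variables and $m=\dim\cM_\Gamma$. Let $x$ be a real table with integer $\Gamma$-margins and all entries at least $c_km/I$. Then the convex hull of the nonnegative integer tables with the same $\Gamma$-margins as $x$ contains a neighborhood of $x$ in $x+\cM_\Gamma^\perp$.
\end{theorem}

Even the existence of one such integer table is not obvious. For constant $x$ it amounts to the existence of an orthogonal array. The Fourier method of \citet{KLP17} gives such arrays with size polynomial in $m$, also for growing $k$; see \citet{BH10} for related counting results. For fixed $k$, comparable large numbers of levels and sufficiently regular margins, much sharper existence results come from the theory of designs \citep{Kee14,Kee18}. Theorem~\ref{thm:hull} needs no relation between the numbers of levels and no upper bound on $x$. Moreover, it locates the convex hull, which is what the likelihood requires.

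Our proof follows the absorption strategy of design theory. We set aside an algebraically structured table, round the remainder by the method of \citet{BF81}, and use the table set aside to correct the rounding errors exactly.

The next result shows that the threshold has the right order.

\begin{theorem}\label{thm:sharp}
Let $k\ge3$ and $1\le r<k$, and let all $r$-way margins be fixed. For infinitely many $q$, with $q_1=\dots=q_k=q$, there are a model $\cM\supset\cN$ of dimension $m+1$ and a table $n$ such that \textup{(A1)} holds, $\delta(t)\ge6^{-k}m/I$, and the MLE does not exist.
\end{theorem}

We do not determine the best value of $c_k$. The value given by our proof is very large.

\subsection{Cases in which the cone condition is exact}

For some models and schemes there is no boundary layer, although (A2) fails.

\begin{theorem}\label{thm:exact}
Suppose that one of the following holds.
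\begin{enumerate}
\item[(i)] $\cN$ is an intersection of subspaces $\cN_j\subseteq\cM$, each of which satisfies \textup{(A2)} at the observed table.
\item[(ii)] $\cN=\cM_\Gamma$ and $\cM=\cM_\Delta$, where $\Gamma\subseteq\Delta$ and $\Delta$ is decomposable.
\item[(iii)] $\cN=\cM_\Gamma$ and $\cM=\cM_\Delta$, where $\Gamma\subseteq\Delta$ and $k\le3$.
\end{enumerate}
If $t\in\ri(C_A)$, then the MLE exists and is unique. Under \textup{(A1)} the converse holds.
\end{theorem}

Part (i) allows arbitrary linear constraints. With a single subspace it is the theorem of Fienberg and Rinaldo.

\section{Large sparse tables}

The computations of \citet{FR12} show that zero margins may account for only a small fraction of the facets of the marginal cone. We now show that, in large random tables, neither the remaining facets nor the lack of integrality delays the existence of the MLE.

\begin{theorem}\label{thm:random}
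Fix $k$, $\kappa\ge1$ and a complex $\Delta$ whose generators cover $[k]$, and let $\cM=\cM_\Delta$. Cells are drawn independently from a distribution $p$ with $1/(\kappa I)\le p(i)\le\kappa/I$ for all $i$. As $\min_vq_v\to\infty$, with probability tending to one the following statements about the table of the first $N$ observations are equivalent, simultaneously for all $N\ge1$.
\begin{enumerate}
\item[(a)] All $\Delta$-margins are positive.
\item[(b)] $t\in\ri(C_A)$.
\item[(c)] For every complex $\Gamma\subseteq\Delta$, the MLE given the $\Gamma$-margins exists and is unique.
\end{enumerate}
If $N$ is Poisson with mean $s$, each statement has probability $e^{-W(s)}+o(1)$, uniformly in $s$, where
\[
W(s)=\sum_{F}\sum_{a\in\cI_F}e^{-s\,p_F(a)}
\]
and $F$ ranges over the generators of $\Delta$.
\end{theorem}

Together with Lemma~\ref{lem:rec}, this says that the theorem of Fienberg and Rinaldo holds for such tables without (A2). The distribution $p$ need not belong to the model.

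As an illustration, take uniform $p$, $q$ levels for each variable, and the model of all $r$-way interactions. With
\[
s=q^r\Bigl\{r\log q+\log\tbinom kr+u\Bigr\},
\]
the probability of (c) tends to $\exp(-e^{-u})$. Sample size thresholds for the unconditional MLE in some other discrete exponential families were found by \citet{BBS22}. The equivalence of (a) and (b) is analogous to the vanishing of homology in random complexes \citep{LM06}. The implication from (a) to (c) needs Theorem~\ref{thm:hull}.

\section{An example of nonexistence inside the cone}

Theorem~\ref{thm:exact}(iii) does not extend to four variables. The construction below resembles the infeasible transportation problem of \citet{Vla86}. Its second half uses the idea behind Gomory's group relaxation in integer programming.

\begin{example}\label{ex:four}
Take a $2\times5\times7\times2$ table and the model of all two-way interactions, and fix all two-way margins except $[14]$. We show that there is a table for which (A1) holds and $t\in\ri(C_A)$, but the MLE does not exist.

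Variables 1 and 4 take the values 0 and 1, so $\cM=\cN+\R u$, where $u$ is the indicator of $\{i_1=i_4=1\}$. The levels of variable 2 are the vertices $a,b,c,d,e$ of a graph, and those of variable 3 are its edges $ab,ac,ad,bd,be,cd,ce$. Consider the following margins.
\begin{itemize}
\item The $[23]$-margin is the incidence matrix of the graph.
\item Among the observations with $i_1=1$, each vertex and each of the edges $ab,be,ce,cd,ad$ occurs once, and no other edge occurs.
\item Among those with $i_4=1$, each vertex and each of the edges $ab,bd,cd,ac,be$ occurs once, and no other edge occurs.
\end{itemize}
For a nonnegative real table with these margins, let $X$ and $Y$ be the $[23]$-margins of its parts with $i_1=1$ and $i_4=1$. Each has one free parameter, $\alpha=X(b,ab)$ and $\beta=Y(b,ab)$ in $[0,1]$. In particular,
\[
X(d,cd)=X(e,be)=\alpha,\qquad Y(c,cd)=\beta,\qquad Y(e,be)=1.
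\]
The choice $\alpha=\beta=0$ gives an integer table $n^0$. For given $\alpha,\beta$, the least value of $(u,x)$ is
\[
\sum\max(X+Y-1,0)=|\alpha+\beta-1|+|\alpha-\beta|+\alpha\ge|2\alpha-1|+\alpha\ge\tfrac12 .
\]
Equality holds for a table $x^0$ with $\alpha=\beta=\frac12$.

By linear programming duality, the pointed polyhedron $\{\nu\in\cN:\nu\le u\}$ has a vertex $\nu$ with $(\nu,n^0)=\frac12$. Put $\mu=u-\nu\ge0$ and $Z=\{i:\mu(i)=0\}$. Then $(\mu,x^0)=0$. Since $\nu$ is a vertex, no nonzero element of $\cN$ vanishes on $Z$. Hence some strictly positive table has the same fixed margins as $\one_Z$.

Now use the margins of $n^0+R\one_Z$, for a large integer $R$. By Theorem~\ref{thm:hull}, (A1) holds and some positive table $x^+$ lies in the relative interior of $\conv S$. For $x\in S$,
\[
(\mu,x)=(u,x)-\tfrac12-R(u,\one_Z)
\]
is not an integer, and is therefore positive. Let $n$ minimize it over $S$. Then $-\mu\notin\cN$ is a direction of recession, so the MLE does not exist. On the other hand,
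\[
(\mu,x^0+R\one_Z)=0<(\mu,n)<(\mu,x^+).
\]
A strictly positive convex combination of $x^0+R\one_Z$ and $x^+$ thus has the same sufficient statistic as $n$, and $t\in\ri(C_A)$.
\end{example}

The example also shows that Theorem~\ref{thm:main} cannot hold for arbitrary linear constraints. Adjoin many unconstrained cells, with a common parameter and a common large count. This makes $m/I$ arbitrarily small, while the depth is unchanged and the MLE still does not exist.

\appendix

\section{Integer tables with prescribed margins}

This appendix proves Theorem~\ref{thm:hull}. The letter $C$ denotes constants that depend only on $k$ and may change from line to line. We write $\equiv$ for $\equiv_\Gamma$.

We begin with an unbiased form of the rounding argument of \citet{BF81}.

\begin{lemma}\label{lem:round}
Let $\xi_1,\dots,\xi_J$ be random variables with finitely many values, and let $f_l(\xi_l)$ be vectors of $\ell_1$-norm at most $h$, where $h>0$. The $\xi_l$ can be coupled so that, with probability one,
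\[
\Bigl\|\sum_l\{f_l(\xi_l)-\E f_l(\xi_l)\}\Bigr\|_\infty\le2h .
\]
\end{lemma}

\begin{proof}
We modify the laws $p_l$ of the $\xi_l$ until all are point masses. Call $(l,\xi)$ floating if $0<p_l(\xi)<1$, and suppose that there are $u>0$ floating pairs. They involve at most $u/2$ indices $l$. Call a coordinate $j$ active if the sum of $|f_l(\xi)_j|$ over the floating pairs exceeds $2h$. Fewer than $u/2$ coordinates are active.

There is therefore a nonzero perturbation of the floating probabilities that preserves every $\sum_\xi p_l(\xi)$ and all active coordinates of $\sum_{l,\xi}p_l(\xi)f_l(\xi)$. Move along it or its negative until one more probability reaches 0 or 1. Choose the sign at random so that the expected change is zero, and repeat.

The probabilities form a martingale, so the final choices have the required laws. A coordinate does not change while it is active. After it becomes inactive, it changes by at most $2h$ in total.
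\end{proof}

For $a,b\in\cI_D$ put
\[
Q(a,b)=\bigotimes_{v\in D}(e_{a_v}-e_{b_v}).
\]
This array is either zero or has entries $\pm1$ at its \emph{corners} $(b_U,a_{D\setminus U})$, $U\subseteq D$. We call $\pm Q(a,b)$ a \emph{cube}; for $D=\varnothing$ a cube is a scalar $\pm1$. The table $\pm Q(a,b)\otimes e_c$, with $c\in\cI_{D^c}$, is a \emph{$D$-move}. Its $E$-margin has entries in $\{0,\pm1\}$ and vanishes unless $E\supseteq D$.

\begin{lemma}\label{lem:moves}
\textup{(i)} The $D$-moves with $D\notin\Gamma$ span $\cM_\Gamma^\perp$.

\textup{(ii)} If $|y_F|\le\theta I/I_F$ for every generator $F$ of $\Gamma$, then $y\equiv y'$ for a real table with $|y'|\le3^k\theta$.
\end{lemma}

\begin{proof}
For any cells $i$ and $c$, expanding a product gives
\[
e_i=\sum_{D\subseteq[k]}Q(i_D,c_D)\otimes e_{c_{D^c}} .
\]
The moves with $D\notin\Gamma$ lie in $\cM_\Gamma^\perp$. If $\mu$ is orthogonal to all of them, this identity with $c$ fixed expresses $\mu(i)$ as a sum of functions of $i_D$, $D\in\Gamma$. This proves (i).

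For (ii), keep the terms with $D\in\Gamma$, multiply by $y(i)$, sum over $i$ and average over $c$. The result $y'\equiv y$ is a signed sum of at most $3^k$ tables $j\mapsto y_E(j_E)I_E/I$ with $E\in\Gamma$. Each is bounded by $\theta$.
\end{proof}

Integer arrays with zero line sums are sums of cubes, as in the theory of integral designs \citep{GJ73}. We need a decomposition in which the cubes are evenly spread. Bounded decompositions of this kind appear in \citet{Kee14}, and the use of shrinking sets of levels recalls the iterative absorption of \citet{GKLO23}.

\begin{lemma}\label{lem:cubes}
Let $R$ be an integer array on $\cI_D$ whose sums along every coordinate line vanish. If $|R|\le B$ with $B\ge1$, then $R=\sum_lz_l$ for cubes $z_l$ with $\sum_l|z_l|\le CB$.
\end{lemma}

\begin{proof}
Call $\sum_l|z_l|$ the load of a family of cubes. We first describe a \emph{reduction}. Since the line sums vanish,
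\[
R=\sum_{a,b}\frac{R(a)}{I_D}\,Q(a,b).
\]
This is a combination of cubes with nonnegative coefficients $|R(a)|/I_D$. Its weighted load is at most $2^kB$, because for each $U$ a given point equals $(b_U,a_{D\setminus U})$ for exactly $I_D$ pairs $(a,b)$. Round the coefficients to neighboring integers by Lemma~\ref{lem:round}, applied to the vectors $(z,|z|)$. We obtain cubes of load at most $CB$ whose sum differs from $R$ by an array bounded by $B_0=2^{k+2}$. That array is again integral with zero line sums. So we may assume $|R|\le B_0$.

Now use induction on $|D|$, the case $D=\varnothing$ being trivial. Fix $v\in D$. Choose disjoint sets $J_0,\dots,J_g\subseteq\cI_v$ with $|J_h|=2^h$ and $g$ maximal, and put $J_{g+1}=\cI_v$. Then $|J_{h+1}|\le4|J_h|$ for $0\le h\le g$.

For $h=g,\dots,0$ in turn, suppose that $R$ is bounded by $B_0$ and is supported on the levels $J_{h+1}$ of $v$. Take a map $\phi:J_{h+1}\to J_h$ that is at most four-to-one, and write
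\[
R=\sum_{a\in J_{h+1}}(e_a-e_{\phi(a)})\otimes R(a,\cdot)+\sum_{a\in J_{h+1}}e_{\phi(a)}\otimes R(a,\cdot).
\]
By the induction hypothesis for the slices $R(a,\cdot)$, the first sum is a sum of cubes of load at most $C$. The second has zero line sums and is bounded by $4B_0$. Apply the reduction to it within $J_h\times\cI_{D\setminus\{v\}}$, and continue with the remainder.

The last remainder is supported on one level of $v$, so it is zero. Stage $h$ uses only the levels in $J_h\cup J_{h+1}$. Each level is thus used in at most three stages, and the total load is at most $C$.
\end{proof}

The next lemma supplies a small reserve table that can be rearranged locally, without changing its margins, so as to contain any given cell. The use of a linear code as a template, and of exchanges between its cosets, comes from \citet{Kee14,Kee24}.

\begin{lemma}\label{lem:reserve}
There is a random nonnegative integer table $X$ whose mean $\bar X$ satisfies $X\equiv\bar X$ and $\bar X\le Cm/I$, with the following property. Given any value of $X$, there are random nonnegative integer tables $Y_i,Y_i'$, $i\in\cI$, each of total at most $C$, such that
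\[
Y_i\equiv Y_i',\qquad Y_i'\ge e_i,\qquad \sum_i\E Y_i\le C\frac Im X,\qquad \sum_i\E Y_i'\le C .
\]
\end{lemma}

\begin{proof}
Each $\cI_v$ is the union of two sets whose size is the largest power of two not exceeding $q_v$. So $\cI$ is covered by at most $2^k$ product sets $G$ with $|G|\ge2^{-k}I$, whose factors may be identified with vector spaces over $\mathbb F_2$. It suffices to treat one such $G$: we then add the resulting tables $X$, and assign each cell to one $G$ containing it.

Choose $r$ with $2^km<2^r\le2^{k+1}m$, and draw $r$ independent uniform elements of $G$. For a generator $F$, their projections fail to span $G_F$ with probability at most $|G_F|2^{-r}<2^{-k}$, by \eqref{eq:dim}. Hence some subspace $H\subseteq G$ with $|H|\le2^r$ projects onto every $G_F$. For $a$ uniform in $G$, put
\[
X=\frac{2^r}{|H|}\one_{a+H},\qquad \bar X=\frac{2^r}{|G|}\one_G .
\]
These have the stated properties.

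For $w\in G$ and each generator $F$, choose an element of $H$ that agrees with $w$ on $F$. Let $H_w$ be the span of these elements, so $|H_w|\le2^{2^k}$. Translation by $w$ does not change the $F$-margin of a coset of $H_w$, since on $F$ it coincides with translation by an element of $H_w$.

Given $a$ and $i\in G$, draw $c$ uniformly from $a+H$ and put
\[
w=i-c,\qquad Y_i=\one_{c+H_w},\qquad Y_i'=\one_{i+H_w}.
\]
Then $Y_i\equiv Y_i'\ge e_i$. Summing over $w$ instead of $i$, we obtain
\[
\sum_{i\in G}\E Y_i=\sum_{w\in G}\frac{|H_w|}{|H|}\one_{a+H}\le C\frac{|G|}{2^r}X,\qquad
\sum_{i\in G}\E Y_i'=\sum_{w\in G}\frac{|H_w|}{|H|}\one_{a+w+H}\le C.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:correct}
There is an integer $L$, depending only on $k$, with the following property. Fix a value of $X$, and let $y$ be a real table whose $\Gamma$-margins are integers of absolute value at most $2^{k+1}$. Then there are random integer tables $z,U,U'$ such that
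\[
z\equiv y,\qquad U\equiv U',\qquad 0\le U\le LX,\qquad U'\ge|z|,\qquad \E U'\le Lm/I .
\]
\end{lemma}

\begin{proof}
We treat the sets $D\in\Gamma$ in order of increasing size, subtracting an integer table from $y$ at each stage. We maintain that the margins already treated vanish, and that all $\Gamma$-margins are integral with
\begin{equation}\label{eq:inv}
|y_E|\le Cm/I_E\qquad(E\in\Gamma).
\end{equation}
This holds initially by \eqref{eq:dim}. The constant may grow at each of the at most $2^k$ stages.

At stage $D$, the array $y_D$ has zero line sums. By Lemma~\ref{lem:cubes}, $y_D=\sum_lz_l$ for cubes with $\sum_l|z_l|\le Cm/I_D$. For each $l$, draw $c_l$ uniformly from $\cI_{D^c}$ and put $\tilde z_l=z_l\otimes e_{c_l}$. Then draw a pair $(Y_i,Y_i')$ for every $i\in\supp\tilde z_l$, and let $(U_l,U_l')$ be the sum of these pairs. Thus $U_l\equiv U_l'\ge|\tilde z_l|$. We have $\sum_l\E|\tilde z_l|\le Cm/I$, and so Lemma~\ref{lem:reserve} gives
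\[
\sum_l\E U_l\le CX,\qquad \sum_l\E U_l'\le Cm/I .
\]

Couple the choices for the different $l$ by Lemma~\ref{lem:round}. As the $l$th vector use $U_l$ together with all $\Gamma$-margins of $|\tilde z_l|$; its $\ell_1$-norm is at most $C$. With probability one, the $E$-margin of $\sum_l|\tilde z_l|$ is then at most $Cm/I_E+C\le Cm/I_E$. Likewise $\sum_lU_l\le CX+C$. This sum vanishes off the support of the integer table $X$, so it is at most $CX$.

Subtract $\sum_l\tilde z_l$ from $y$. This makes the $D$-margin zero and preserves \eqref{eq:inv}. It leaves the earlier margins unchanged, since no earlier set contains $D$. Finally, let $z,U,U'$ be the sums of the $\tilde z_l,U_l,U_l'$ over all stages.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Let $S$ be the set of nonnegative integer tables with the $\Gamma$-margins of $x$. First suppose only that $x\ge L\bar X$. By Lemma~\ref{lem:round}, the entries of $x-L\bar X$ can be rounded up or down to give a random integer table $x'\ge0$ with mean $x-L\bar X$, in such a way that all $\Gamma$-margins of
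\[
y=x-L\bar X-x'
\]
are bounded by $2^{k+1}$. These margins are integers because $\bar X\equiv X$. Draw $X$, apply Lemma~\ref{lem:correct}, and put
\[
x^*=x'+(LX-U)+(U'+z).
\]
The three terms are nonnegative integer tables, and $x^*\equiv x$. Hence $x^*\in S$. Moreover, $\E x^*-x=\E(U'+z-U)$ is bounded in absolute value by $2Lm/I+L\bar X$.

We have proved the following, for some $\epsilon=Cm/I$: every real table with the given margins and with entries at least $\epsilon$ lies within $\ell_\infty$-distance $\epsilon$ of $\conv S$.

Now let $x\ge3\epsilon$ and $\mu\notin\cM_\Gamma$. Choose $w$ to maximize $(\mu,w)$ subject to $w\in\cM_\Gamma^\perp$ and $|w|\le1$, so that $(\mu,w)>0$. Apply the preceding statement to $x+2\epsilon w$. It gives a point $x+2\epsilon w+\epsilon w'$ of $\conv S$, with $w'\in\cM_\Gamma^\perp$ and $|w'|\le1$. Since $(\mu,w')\ge-(\mu,w)$, some $x^*\in S$ has $(\mu,x^*-x)>0$. As this holds for every $\mu\notin\cM_\Gamma$, the separation theorem shows that $x$ is interior to $\conv S$ in $x+\cM_\Gamma^\perp$.
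\end{proof}

\section{Proofs of the statistical results}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
By \eqref{eq:lik}, $\ell$ is nondecreasing along any direction of recession $\mu$. If $\mu\notin\cN$, there is therefore no unique maximizer. Under (A1), $(\mu,x-n)<0$ for some $x\in S$, so $\ell$ is strictly increasing along $\mu$ and has no maximizer.

Suppose that all directions of recession lie in $\cN$. By compactness, there are $c>0$ and finitely many $x\in S$ such that $\max_x(\mu,x-n)\ge c\|\mu\|$ on $\cM\cap\cN^\perp$. So $\ell$ tends to $-\infty$ at infinity on this space. It is also strictly concave there, since no nonzero $\mu$ in it is constant on $S$.

If $t\notin\ri(C_A)$, a supporting hyperplane gives a nonzero $\mu\in\cM$ with $\mu\le0$ and $(\mu,n)=0$. This is a direction of recession. Under (A1) it is not constant on $S$, so it is not in $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
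Choose $x\ge c_km/I$ with $A^\top x=t$. Then $x\equiv_\Gamma n$. By Theorem~\ref{thm:hull}, $\conv S$ contains a neighborhood of the positive table $x$ in $n+\cN^\perp$, which gives (A1). A direction of recession $\mu$ satisfies $(\mu,x)=(\mu,n)$, so it is maximized over $\conv S$ at $x$. Hence $\mu\in\cN$, and Lemma~\ref{lem:rec} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Call a nonnegative table a \emph{unit table} if all its $r$-way margins equal 1. We first find a unit table $g$, with $h\in\{2,3\}$ levels for each variable, whose support carries no integer unit table.

If $r\le k-2$, take $h=2$. Let $g$ be constant on the cells with $i_1+\dots+i_{r+2}$ even, zero elsewhere, and of total $2^r$. An integer unit table has two cells that differ in exactly one of the first $r$ coordinates. They cannot agree in any further coordinate, so they differ in exactly three of the first $r+2$. They cannot both lie in $\supp g$.

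If $r=k-1$, take $h=3$ and use a known fractional vertex of the polytope of line-stochastic arrays \citep[see][]{LL14}. On $\{0,1,2\}^3$ let $g_3$ equal 1 at $(0,0,0)$. Let it equal $\frac12$ at the cells with exactly one zero coordinate and at the cells of $\{1,2\}^3$ with even sum, and 0 elsewhere. All its line sums are 1. An integer table on its support with these line sums contains a permutation matrix in each of the three $2\times2$ faces with exactly one zero coordinate. Its part in $\{1,2\}^3$ then consists of two opposite corners, contrary to the parity condition. Put $g(i)=g_3(i_1,i_2,i_3+\dots+i_k\bmod3)$. Restriction to $i_4=\dots=i_k=0$ shows that $g$ has the required property.

Integer unit tables exist when the number of levels is a prime power at least $k$: evaluate all polynomials of degree less than $r$ at $k$ distinct field elements. Let $q'$ be a large power of $h$, let $X$ be such a table with $q'$ levels, and put $q=hq'$. Then $x^0=g\otimes X$ is a unit table with $q$ levels. Let $S$ be the nonempty set of integer unit tables with $q$ levels, and let $\mu$ be the indicator of the complement of $\supp x^0$.

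The support of $x^0$ consists of $(q')^r$ copies of $\supp g$. A table in $S$ has at most $h^r-1$ observations in each copy, and $q^r$ observations in all. Thus $(\mu,x)\ge h^{-r}q^r$ on $S$. Since $(\mu,x^0)=0$, we have $\mu\notin\cN$. Put $\cM=\cN+\R\mu$, and let $n$ minimize $(\mu,\cdot)$ over $S$. Then $-\mu$ is a direction of recession.

The set $S$ is invariant under permutations of the levels, so the constant table $\bar x=q^r/I$ lies in $\conv S$. Hence $\theta=(\mu,n)/(\mu,\bar x)$ lies in $[h^{-r},1]$. The table $(1-\theta)x^0+\theta\bar x$ has the same sufficient statistic as $n$. By \eqref{eq:dim},
\[
\delta(t)\ge h^{-r}q^r/I\ge6^{-k}m/I .
\]

It remains to check (A1). By symmetry no cell is zero throughout $S$. Let $|D|>r$ and $i\in\supp n$. Each coordinate line of $\cI_D$ contains at most one point of $\supp n_D$. So for large $q$ we can choose $b\in\cI_D$, by a random draw, such that $b_v\ne i_v$ for all $v\in D$ and $i_D$ is the only corner of $Q(i_D,b)$ in $\supp n_D$. If $\sigma_v$ exchanges the levels $i_v$ and $b_v$, then
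\[
\prod_{v\in D}(1-\sigma_v)\,n=Q(i_D,b)\otimes e_{i_{D^c}} .
\]
Thus the span of $S-S$ contains one nonzero $D$-move, and by symmetry all of them. Lemma~\ref{lem:moves}(i) gives (A1), and Lemma~\ref{lem:rec} shows that the MLE does not exist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The converse is part of Lemma~\ref{lem:rec}. Suppose that $A^\top x=t$ for a strictly positive $x$, and let $\mu$ be a direction of recession. We must show that $\mu\in\cN$.

(i) Let $P_j$ and $S_j\subseteq S$ be the sets associated with $\cN_j$. Then $x$ maximizes $(\mu,\cdot)$ over $P_j=\conv S_j$, which contains a neighborhood of $x$ in $x+\cN_j^\perp$. So $\mu\in\cN_j$ for every $j$.

(ii) For a decomposable complex, consistent nonnegative integer margins are always the margins of a nonnegative integer table. Indeed, one can add the generators in a running intersection order, solving a two-way transportation problem for each cell of each separator. All $\Delta$-margins of $n$ are at least 1. So for any $D$-move $z$ with $D\notin\Gamma$, there are tables in $S$ with the $\Delta$-margins of $n+z$ and of $n-z$. Hence $(\mu,z)=0$, and Lemma~\ref{lem:moves}(i) gives $\mu\in\cN$.

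(iii) By (ii) we may assume that $\Delta=[12][13][23]$, and clearly also that $\Gamma\ne\Delta$. A complex with at most two generators has a totally unimodular constraint matrix, so it satisfies (A2). The only remaining case is $\Gamma=[1][2][3]$. Its subspace is the intersection of those of $[12][13]$, $[12][23]$ and $[13][23]$. Thus (i) applies in every case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Statement (c) for $\Gamma=\{\varnothing\}$ implies (b) by Lemma~\ref{lem:rec}, and (b) implies (a). We prove that (a) implies (c). The plan is to isolate the few marginal cells with small counts and to apply Theorem~\ref{thm:hull} to subtables that avoid them.

Let the observations arrive at the times of a Poisson process of rate one, and let $n^s$ be the table at time $s$. Let $\tau$ be the first time at which (a) holds. Put $d=\dim\cM_\Delta$ and $K=\min_vq_v$, so that $K\le d$ and $I\le d^k$. Constants may now depend on $k$ and $\kappa$. All $o(\cdot)$ terms are uniform as $K\to\infty$.

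A \emph{block of type $F$} is a set $\{i:i_F=a\}$, where $F$ is a generator of $\Delta$. There are at most $2^kd$ blocks. Blocks of the same type are disjoint, and any two distinct blocks satisfy $|\alpha\cap\beta|\le|\alpha|/K$.

\medskip\noindent\emph{Step 1: blocks with small counts.}
Define $s_0$ by $W(s_0)=\log d$, and put $n=n^{s_0}$, $\lambda_\alpha=s_0p(\alpha)$ and $\rho=s_0/I$. By \eqref{eq:dim}, $W(s)\ge2^{-k}d\exp(-\kappa2^ks/d)$ and $p(\alpha)\ge1/(\kappa d)$. Hence, for a constant $\zeta\in(0,1)$,
\[
\lambda_\alpha\ge\zeta\log d\quad\text{for all }\alpha,\qquad \rho I/d\to\infty .
\]
Put $\gamma=\zeta/(20k)$, and choose $\eta\in(0,\frac12)$ with $\eta\log(e/\eta)\le\gamma/2$.

Call $\alpha$ \emph{light} if $n(\alpha)<\eta\lambda_\alpha$. For a block $\beta\ne\alpha$, call $\alpha$ \emph{$\beta$-light} if $n(\alpha\setminus\beta)<\eta\lambda_\alpha$. This is a weaker condition, and it does not involve the counts in $\beta$. Since $p(\alpha\cap\beta)=o(p(\alpha))$, the Poisson lower tail bound shows that each condition has probability at most
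\[
\pi_\alpha=e^{-(1-\gamma)\lambda_\alpha}\le d^{-\zeta/2}.
\]
By H\"older's inequality, for large $K$,
\begin{equation}\label{eq:sum}
\sum_\alpha\lambda_\alpha\pi_\alpha\le\gamma^{-1}\sum_\alpha e^{-(1-2\gamma)\lambda_\alpha}\le\gamma^{-1}(\log d)^{1-2\gamma}(2^kd)^{2\gamma}\le d^{3\gamma}.
\end{equation}
Consequently,
\begin{equation}\label{eq:pairs}
\sum_{\alpha\ne\beta}\pi_\alpha\pi_\beta\cdot2s_0\,p(\alpha\cap\beta)\le2^{k+1}d^{3\gamma-\zeta/2}=o(1).
\end{equation}

For $s\in[s_0,2s_0]$, the indicators that $\alpha$ and $\beta$ are empty at time $s$ have covariance $e^{-sp(\alpha\cup\beta)}(1-e^{-sp(\alpha\cap\beta)})$. This is at most the corresponding term of \eqref{eq:pairs}. So $\tau>s_0$ with probability tending to one, by Chebyshev's inequality. Also $W(2s_0)\le d^{-\zeta}\log d$, so $\tau\le2s_0$ with probability tending to one.

The indicators are decreasing functions of independent variables. The total variation distance between their sum and the Poisson law of the same mean is therefore at most the sum of their pairwise covariances plus the sum of their squared means \citep[Chapter~2]{BHJ92}. For $s\in[s_0,2s_0]$ this is $o(1)$, so $\Pr(\tau\le s)=e^{-W(s)}+o(1)$. Monotonicity extends the formula to all $s$.

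The sum \eqref{eq:pairs} also bounds the probability that an observation arriving by time $2s_0$ lies in two light blocks, since the counts in $\alpha\setminus\beta$, $\beta\setminus\alpha$ and $\alpha\cap\beta$ are independent. Thus, with probability tending to one:
\begin{itemize}
\item[(E1)] We have $\tau>s_0$, and at time $\tau$ every light block contains an observation that lies in no other light block.
\end{itemize}

Call an event \emph{very likely} if its failure probability is $O(d^{-c})$ for every $c$. Our bounds are uniform, so polynomially many such events can be intersected. A Poisson variable, or a sum of independent indicators, with mean at most $a$ is at least $u$ with probability at most $(ea/u)^u$. Put $\omega=\min(K,\log d)^{1/2}$. The tail bound has two consequences.
\begin{itemize}
\item[(T1)] Among $J\ge K$ independent events of probability at most $d^{-c}$ each, with $c>0$ fixed, very likely at most $J/\omega$ occur.
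\item[(T2)] If $\lambda\ge\zeta\log d$, a Poisson variable with mean at most $\theta\lambda$, where $\theta=o(1)$, is very likely at most $\lambda/\sqrt{\log(1/\theta)}=o(\lambda)$.
\end{itemize}
By (T1), the following is very likely.
\begin{itemize}
\item[(E2)] For each generator $F$ and each $v\in F$, among any $q_v$ blocks of type $F$ that differ only in the level of $v$, a fraction at most $1/\omega$ is light.
\end{itemize}

\medskip\noindent\emph{Step 2: large subtables without light blocks.}
Call a cell \emph{free} if it lies in no light block, and call a variable \emph{large} if $q_v\ge d^{5\gamma}$. For each cell $j$ and each block $\alpha\not\ni j$, fix a variable $v$ to which $\alpha$ assigns a level other than $j_v$, choosing a large variable if possible. Say that $\alpha$ \emph{marks} this level for $j$. Let $B^j$ be the product set obtained by deleting every level marked for $j$ by a light block. Then $j\in B^j$, and if $j$ is free, all cells of $B^j$ are free.

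Fix $j$ and a block $\beta$. Blocks of one type are $\beta$-light independently of each other. By \eqref{eq:sum}, very likely at most $2^kd^{4\gamma}$ blocks are $\beta$-light. A block that marks a level of a variable that is not large agrees with $j$ in all the large variables of its type. There are at most $d^{5\gamma k}=d^{\zeta/4}$ such blocks of each type, and very likely at most $\omega$ of them are $\beta$-light. So, very likely, the $\beta$-light blocks mark a fraction $o(1)$ of the levels of each variable. In particular, every $B^j$ retains a fraction $1-o(1)$ of each $\cI_v$.

Put $y(i)=n(i)/(Ip(i))$, which has mean $\rho$, and let $\epsilon=3^{-k}/6$. Call $\alpha$ \emph{irregular} if
\[
\bigl|y(\alpha)-\rho|\alpha|\bigr|>\epsilon\rho|\alpha|,
\]
and call $\alpha\ne\beta$ \emph{$\beta$-irregular} if $\bigl|y(\alpha\setminus\beta)-\rho|\alpha\setminus\beta|\bigr|>\epsilon\rho|\alpha|/2$. The quantities $\rho|\alpha|$ and $\lambda_\alpha$ agree up to a factor $\kappa$. So, by Bernstein's inequality, $\alpha$ is $\beta$-irregular with probability at most $d^{-c}$ for a constant $c>0$. By (T2), very likely $n(\alpha\cap\beta)=o(\lambda_\alpha)$ for all $\alpha\ne\beta$. Every irregular $\alpha\ne\beta$ is then $\beta$-irregular.

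Let $T\subseteq\beta$ consist of the cells that lie in a $\beta$-irregular block, together with the cells that have, in a variable not fixed by $\beta$, a level marked for $j$ by a $\beta$-light block. For each other type, the blocks meeting $\beta$ divide it into at least $K$ equal parts. By (T1) and the bound on marked levels, very likely $|T|=o(|\beta|)$. The set $T$ depends only on the counts outside $\beta$, so (T2) gives $n(T)=o(\lambda_\beta)$. Taking all $j$ and $\beta$ together, the following is very likely.
\begin{itemize}
\item[(E3)] If $j$ is free and $\beta$ meets $B^j$, then all but $o(\lambda_\beta)$ of the observations of $n$ in $\beta$ lie in $B^j$ and in no irregular block other than $\beta$.
\end{itemize}
From now on assume that all these events hold.

\medskip\noindent\emph{Step 3: rearranging the observations.}
For a free cell $j$, define a table $w^j$ supported on $B^j$ as follows. For $i\in B^j$, put
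\[
w^j(i)=\begin{cases}
y(i)&\text{if $i$ lies in no irregular block},\\
\theta_\alpha n(i)&\text{if $\alpha$ is the only irregular block containing $i$},\\
0&\text{otherwise}.
\end{cases}
\]
Here $\theta_\alpha$ is chosen so that $w^j(\alpha)=\rho|\alpha|$. A block meeting $B^j$ is not light, so (E3) shows that this choice is possible with $\theta_\alpha\le2\kappa/\eta$. Thus $0\le w^j\le(2\kappa/\eta)n$. If $\alpha$ meets $B^j$ and is not irregular, (E3) gives $w^j(\alpha)=y(\alpha)+o(\lambda_\alpha)$. Hence, for every block $\alpha$ meeting $B^j$,
\begin{equation}\label{eq:flat}
\bigl|w^j(\alpha)-\rho|\alpha\cap B^j|\bigr|\le2\epsilon\rho|\alpha\cap B^j| .
\end{equation}

Let $j_1,\dots,j_J$ be free cells, with $J\le2^k$, and put $\theta=\eta/(2^{k+1}\kappa)$. Assign each observation of $n$ in cell $i$ to class $l$ with probability $\theta w^{j_l}(i)/n(i)$, and otherwise to no class. These probabilities sum to at most one. Lemma~\ref{lem:round} gives nonnegative integer tables $h^l$, supported on $B^{j_l}$, with $\sum_lh^l\le n$ and with block totals within $2^{k+1}$ of those of $\theta w^{j_l}$.

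By \eqref{eq:flat}, the block totals of $h^l-e_{j_l}$ are within a factor $1\pm3\epsilon$ of those of the constant table $\theta\rho$ on $B^{j_l}$. By Lemma~\ref{lem:moves}(ii), $h^l-e_{j_l}$ has the $\Delta$-margins of a real table on $B^{j_l}$ with entries at least $\theta\rho/2$. Since $\rho I/d\to\infty$, Theorem~\ref{thm:hull} applies on $B^{j_l}$. So $h^l-e_{j_l}$ has the $\Delta$-margins of a nonnegative integer table. This implies the following.
\begin{itemize}
\item[($*$)] Let $s\ge\tau$, and let $z$ be a move all of whose corners are free, except possibly one at which $n^s\ge1$. Then $n^s+z$ has the $\Delta$-margins of a nonnegative integer table.
\end{itemize}
Indeed, let the $j_l$ be the free cells at which $z$ is negative, and write
\[
n^s+z=\Bigl(n^s-\sum_lh^l+z+\sum_le_{j_l}\Bigr)+\sum_l(h^l-e_{j_l}).
\]
The first term is nonnegative, since $n^s\ge n$ and the $h^l$ are supported on free cells.

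\medskip\noindent\emph{Step 4: directions of recession.}
Let $s\ge\tau$ and $\Gamma\subseteq\Delta$. Suppose that $\mu\in\cM_\Delta\setminus\cM_\Gamma$ is a direction of recession for $n^s$ given its $\Gamma$-margins. Write $\mu(i)=\sum_{D\in\Delta}\mu^D(i_D)$, where each array $\mu^D$ has zero line sums. Choose $D\notin\Gamma$ maximal with $\mu^D\ne0$. Then
\[
(\mu,Q(a,b)\otimes e_c)=(\mu^D,Q(a,b))\qquad\text{for all }a,b,c .
\]

Fix $a\in\cI_D$, and choose a cell $i$ with $i_D=a$ as follows. If $\{i:i_D=a\}$ is a light block, take the observed cell given by (E1). Otherwise take a free cell. One exists by (E2), because every generator other than $D$ contains a variable outside $D$.

Draw $b$ uniformly from $\cI_D$, and put $z=Q(a,b)\otimes e_{i_{D^c}}$. Consider a corner $(b_U,i_{U^c})$ with $\varnothing\ne U\subseteq D$, and a generator $F$. If $F$ meets $U$, the block of type $F$ through this corner is light with probability at most $1/\omega$, by (E2). If not, then $F\ne D$ and the block contains $i$, so it is not light. Thus ($*$) applies to both $z$ and $-z$ for all but a fraction $4^k/\omega$ of the $b$. The resulting tables have the $\Gamma$-margins of $n^s$. Therefore $(\mu^D,Q(a,b))=0$ for these $b$.

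For any $a,a',b\in\cI_D$, the cube $Q(a,a')$ is a signed sum of the cubes $Q(a'',b)$, where $a''$ ranges over its corners. For large $K$ a single $b$ works for all these corners. Hence $(\mu^D,Q(a,a'))=0$ for all $a,a'$. Averaging over $a'$ gives $\mu^D(a)=0$ for all $a$, a contradiction. Lemma~\ref{lem:rec} now gives (c).
\end{proof}

\end{document}
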